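# A short proof of Kachi's theorem on flips from 4-folds with isolated complete intersection singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g:X\to Y$ be a flipping contraction from a singular 4-fold with isolated terminal complete intersection singularities, and suppose that some member of $|-2K_Y|$ has rational singularities. Kachi proved that $|-K_X|$ is free, that the exceptional locus is a plane with normal bundle $\mathcal O\oplus\mathcal O(-2)$, and that the flip exists. We give a short proof based on vanishing theorems and the Koszul complex of three anti-canonical sections. The flip is obtained in one step, as the graph of a pencil of canonical forms.

**Contents**

- §0. Introduction.
- §1. $R^ig_*\mathcal O_X(2K_X)=0$.
- §2. Freeness of $|-K_X|$.
- §3. $E\simeq\mathbb P^2$.
- §4. The conormal sheaf $I_E/I_E^2$.
- §5. Existence of the flip: a canonical pencil.
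- §6. Equations of $X$ and $X^+$.

All spaces are complex analytic.

## §0. Introduction

The Minimal Model Program requires that a small $K$-negative contraction be replaced by its flip. One wants to know that the flip exists, and also what the two sides look like. We consider both questions in the local setting of [Kac, 0.4].

**0.1. Definition.** Let $g:X\to Y$ be a proper bimeromorphic morphism from a terminal 4-fold to a normal 4-fold. Suppose that $E:=\operatorname{Exc}g$ is non-empty, compact and connected, and regard $X$ as a germ along $E$. We call $g$ a *flipping contraction* if $\dim E\le2$ and $-K_X$ is $g$-ample. Its *flip* is a proper bimeromorphic morphism $g^+:X^+\to Y$ such that $X^+$ is terminal, $\dim\operatorname{Exc}g^+\le2$, and $K_{X^+}$ is $g^+$-ample.

We write $N_{E/X}:=(I_E/I_E^2)^\vee$. The smooth case was settled first.

**0.2. Theorem** (Kawamata [Kaw]). *If $X$ is smooth, then $E\simeq\mathbb P^2$, $N_{E/X}\simeq\mathcal O(-1)^{\oplus2}$, and the flip exists.*

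Kachi treated singular $X$ under the following hypotheses.

**0.3. Assumption A.**

- (A-1) The singularities of $X$ are isolated terminal complete intersection singularities.
- (A-2) Some $B\in|-2K_Y|$ has only rational singularities.

Our purpose is to reprove his result.

**0.4. Main Theorem** (Kachi [Kac, 0.8]). *Let $g:X\to Y$ be a flipping contraction satisfying Assumption A, with $\operatorname{Sing}X\cap E\ne\emptyset$. Then*
$$E\simeq\mathbb P^2,\qquad \operatorname{Bs}|-K_X|=\emptyset,\qquad N_{E/X}\simeq\mathcal O_{\mathbb P^2}\oplus\mathcal O_{\mathbb P^2}(-2),$$
*and the flip of $g$ exists.*

It is also announced in [Kac] that (A-1) implies (A-2). That implication is separate from Theorem 0.4 and is not treated here.

**0.5. Earlier work.** The proof in [Kac] finds $E$ by deforming rational curves. It finds $N_{E/X}$ by deforming families of 3-fold flopping contractions and applying Van de Ven's theorem on uniform bundles. It then classifies the singularities of $X$ by globalizing their deformations, and builds the flip by induction on Reid's width.

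The existence assertion now follows from more general theorems. Takagi [T2], revising [T1], constructed flips of Gorenstein terminal 4-folds from the extension theorem for pluricanonical forms and the 3-fold Minimal Model Program. He also classified them under further hypotheses. General existence theorems are due to Shokurov [Sh] in dimension 4 and to Birkar, Cascini, Hacon and McKernan [BCHM] in all dimensions. The freeness assertion is a case of a theorem of Andreatta and Wiśniewski [AW1], which Fujino [F] reproved and generalized.

We use none of these results, nor Theorem 0.2, but we borrow several ideas:

- Reading (A-2) as $R^2g_*\mathcal O_X(2K_X)=0$ is due to Kachi [Kac, 2.9].
- Lemma 2.2 is the Kawamata–Shokurov method combined with a count on a Hilbert polynomial, in the manner of [AW1] and [F].
- Lemma 3.2 is the Koszul argument for Castelnuovo–Mumford regularity [Mu, Lecture 14]. Compare Toda and Uehara [TU] for morphisms with 2-dimensional fibers.
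- Relative very ampleness and global generation of the conormal sheaf of a fiber are central tools in [AW2], where $X$ is smooth.

The main shortcuts are Lemmas 4.3 and 5.2. The first says that $I_E$ is generated by global canonical forms together with $h^0(N_{E/X})$ functions. This determines $I_E/I_E^2$, and shows that two forms $a,b$ and one function suffice. The second says that $a$ and $b$ alone cut out $E$ as a set. The graph of $(a:b)$ is then the flip.

**0.6. Results used.** Besides Hironaka's resolution theorems and basic commutative algebra and sheaf theory, we need the following.

(0.6.1) *Kawamata–Viehweg vanishing* ([N, §3] in the analytic case). Let $h:V\to T$ be a projective surjective morphism from a manifold. Let $H$ be an $h$-nef and $h$-big $\mathbb Q$-divisor whose fractional part has simple normal crossing support. Then $R^ih_*\mathcal O_V(K_V+\lceil H\rceil)=0$ for $i>0$. Applied on a resolution of a Gorenstein terminal $X$ as in 0.1, this gives $R^ig_*(\omega_X\otimes M)=0$ for $i>0$ and every $g$-nef line bundle $M$.

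(0.6.2) *Duality* [RRV]. Let $h:V\to T$ be a proper morphism of Cohen–Macaulay spaces of the same pure dimension, and let $\mathcal F$ be coherent on $V$. Then
$$\mathbf Rh_*\mathbf R\mathcal Hom(\mathcal F,\omega_V)\simeq\mathbf R\mathcal Hom(\mathbf Rh_*\mathcal F,\omega_T).$$

(0.6.3) *Rational singularities* [KoMo, §5.1]. If $B$ has rational singularities, then $B$ is normal and Cohen–Macaulay. For a resolution $\pi:\widetilde B\to B$, the trace map $\pi_*\omega_{\widetilde B}\to\omega_B$ is an isomorphism.

The plan is as follows. In §1 we turn (A-2) into a vanishing statement. Sections 2, 3, 4 and 5 each prove one of the four assertions of the Main Theorem. Section 6 is a supplement, in which we recover Kachi's descriptions of the singular point and of $X^+$.

## §1. $R^ig_*\mathcal O_X(2K_X)=0$

**Notation 1.0.** From now on $g$ is a flipping contraction satisfying Assumption A. In particular $X$ is Gorenstein. For a coherent sheaf $\mathcal F$ on $X$, put $\mathcal F(k):=\mathcal F\otimes\mathcal O_X(-kK_X)$. Thus $\mathcal O_X(1)$ is $g$-ample and $\omega_X=\mathcal O_X(-1)$.

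Fix $Q\in g(E)$, let $(R,\mathfrak m)$ be the local ring of $Y$ at $Q$, and put
$$H^i(\mathcal F):=(R^ig_*\mathcal F)_Q .$$
This is a finite $R$-module, and $H^0(\mathcal O_X)=R$. If $\mathcal F$ is supported in $g^{-1}(Q)$, it is the usual cohomology. By the theorem on formal functions,
$$H^i(\mathcal F)=0\quad\text{for }i>\dim\bigl(\operatorname{Supp}\mathcal F\cap g^{-1}(Q)\bigr).\tag{1.0.1}$$
In particular, *the functor $H^2$ is right exact.*

**Theorem 1.1.** *$H^i(\mathcal O_X(k))=0$ for all $i>0$ and $k\ge-2$.*

*Proof.* For $k\ge-1$ this is (0.6.1).

Let $B'\subset X$ be the proper transform of $B$. Since $g$ is small, $B'\in|-2K_X|$. So $B'$ is a reduced Gorenstein 3-fold with $\omega_{B'}=\mathcal O_{B'}(1)$. The sequence
$$0\to\mathcal O_X(-1)\to\mathcal O_X(1)\to\omega_{B'}\to0$$
gives $R^ig_*\omega_{B'}=0$ for $i>0$.

A resolution of $B'$ is also a resolution $\pi:\widetilde B\to B$, and the trace map factors as
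$$\pi_*\omega_{\widetilde B}\to g_*\omega_{B'}\to\omega_B .$$
The second arrow is surjective by (0.6.3). It is injective because it is generically an isomorphism and $g_*\omega_{B'}$ is torsion free. Hence $\mathbf Rg_*\omega_{B'}\simeq\omega_B$, and (0.6.2) gives
$$\mathbf Rg_*\mathcal O_{B'}\simeq\mathbf Rg_*\mathbf R\mathcal Hom(\omega_{B'},\omega_{B'})\simeq\mathbf R\mathcal Hom(\omega_B,\omega_B)\simeq\mathcal O_B .$$
Thus $H^1(\mathcal O_{B'})=0$. Also $R\to H^0(\mathcal O_{B'})$ is surjective, since $B$ is normal. The case $k=-2$ now follows from
$$0\to\mathcal O_X(-2)\to\mathcal O_X\to\mathcal O_{B'}\to0.\qquad\square$$

**Corollary 1.2.** *$E=g^{-1}(Q)$ as sets, and $\dim E=2$.*

*Proof.* Since $Y$ is normal, $E$ is the union of the fibers of positive dimension.

Suppose that $\dim g^{-1}(Q)=1$, and let $C$ be an integral curve in this fiber. Then $H^1$ is right exact by (1.0.1), so Theorem 1.1 gives $H^1(\mathcal O_C(-2))=0$. This contradicts
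$$\chi(\mathcal O_C(-2))=1-p_a(C)+2(K_X\cdot C)<0 .$$

As $Q\in g(E)$ was arbitrary, every fiber over $g(E)$ has dimension 2 and so contains an irreducible component of $E$. Hence $g(E)$ is finite. It is also connected, so it is a point. $\square$

We shall shrink $Y$ around $Q$ whenever convenient. In particular, $X-E\simeq Y-\{Q\}$ is smooth.

## §2. Freeness of $|-K_X|$

In this section we prove:

**Theorem 2.1.** $\operatorname{Bs}|-K_X|=\emptyset$.

We first bound the dimension of the base locus.

**Lemma 2.2.** *For every irreducible surface $S\subset E$, some $s\in H^0(\mathcal O_X(1))$ does not vanish identically on $S$.*

*Proof.* By Hironaka, there is a composite $h:V\to Y$ of blow-ups with centers over $Q$ with the following properties: $V$ is smooth, $h^{-1}(Q)=\bigcup G_j$ is a simple normal crossing divisor, and $h=g\circ\mu$ for a morphism $\mu:V\to X$. Write
$$K_V=\mu^*K_X+\sum d_jG_j,\qquad d_j\in\mathbb Z_{>0}.$$
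Choose $\Xi=\sum e_jG_j$ with $e_j\in\mathbb Q_{>0}$ such that $-\Xi$ is $h$-ample.

Since $S$ is a component of $E$, some $G_j$ maps onto $S$. Among these, let $G_0$ minimize $(d_j+1)/e_j$. After increasing $e_0$ slightly and then rescaling $\Xi$, we have
$$e_0=d_0+1,\qquad e_j<d_j+1\quad\text{if }j\ne0\text{ and }\mu(G_j)=S.\tag{2.2.1}$$
Put
$$A:=\sum_{j\ne0}(d_j-\lfloor e_j\rfloor)G_j,\qquad D_k:=A-k\mu^*K_X .$$
Then
$$D_k-G_0=K_V+\bigl\lceil-(k+1)\mu^*K_X-\Xi\bigr\rceil .$$
For $k\ge-1$ the divisor being rounded up is $h$-ample, and its fractional part does not involve $G_0$. So (0.6.1) applies on $V$ and, by adjunction, on $G_0$:
$$R^1h_*\mathcal O_V(D_k-G_0)=0,\qquad H^i(G_0,\mathcal O_{G_0}(D_k))=0\qquad(i>0,\ k\ge-1).$$

Consider the polynomial $p(k):=\chi(\mathcal O_{G_0}(D_k))$. By the second vanishing, $p(k)=h^0(\mathcal O_{G_0}(D_k))$ for $k\ge-1$. By the first, a nonzero section of $\mathcal O_{G_0}(D_k)$ lifts to $V$. The lift gives a section $s$ of $\mathcal O_X(k)$ on $X-E$, which extends over $E$ by normality. Since $G_0$ does not occur in $A$, the pull-back $\mu^*s$ does not vanish along $G_0$. We have shown:

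(2.2.2) If $k\ge-1$ and $p(k)>0$, then some $s\in H^0(\mathcal O_X(k))$ has $s|_S\ne0$.

The anti-ample line bundle $\mathcal O_S(-1)$ has no nonzero section. Hence $p(-1)=0$.

By (2.2.1), the image of the negative part of $A$ does not contain $S$. Therefore $\mathcal G:=\mu_*\mathcal O_{G_0}(A)$ has support $S$. Since $p(k)=h^0(S,\mathcal G(k))$ for $k\ge-1$, the polynomial $p$ is the Hilbert polynomial of $\mathcal G$. So it is quadratic with positive leading coefficient, and its second difference is positive. Thus
$$p(1)>2p(0)-p(-1)=2p(0)\ge0 .$$
Now apply (2.2.2) with $k=1$. $\square$

**2.3. Proof of Theorem 2.1.** Let $\sigma_1,\dots,\sigma_n$ generate $H^0(\mathcal O_X(1))$, and let $Z$ be their zero scheme. It is supported in $E$, and $\dim Z\le1$ by Lemma 2.2. Define $\mathcal M$ by
$$0\to\mathcal M\to\mathcal O_X^{\oplus n}\xrightarrow{\ \sigma\ }I_Z(1)\to0 .$$

The Koszul relations among the $\sigma_i$ give a map $\mathcal O_X(-1)^{\oplus\binom n2}\to\mathcal M$, which is surjective outside $Z$. The functor $H^2$ kills its source by Theorem 1.1 and its cokernel by (1.0.1). So $H^2(\mathcal M)=0$, and therefore $H^1(I_Z(1))=0$. Thus $H^0(\mathcal O_X(1))\to H^0(\mathcal O_Z(1))$ is surjective. It is also zero, by the definition of $Z$. Hence $H^0(\mathcal O_Z(1))=0$.

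Next, $I_Z$ is a quotient of $\mathcal O_X(-1)^{\oplus n}$. So $H^2(I_Z)=0$, and therefore $H^1(\mathcal O_Z)=0$.

Since $\dim Z\le1$ and $\mathcal O_Z(1)$ is ample, Riemann–Roch gives
$$0\ge\chi(\mathcal O_Z(1))\ge\chi(\mathcal O_Z)=h^0(\mathcal O_Z).$$
Hence $Z=\emptyset$. $\square$

## §3. $E\simeq\mathbb P^2$

**Notation 3.0.** By Theorem 2.1 and $\dim E=2$, three general sections $s_0,s_1,s_2\in H^0(\mathcal O_X(1))$ have no common zero on $E$. After shrinking, they have none on $X$. We fix such sections.

**Theorem 3.1.** *The morphism $\bigl((s_0:s_1:s_2),g\bigr):X\to\mathbb P^2\times Y$ is a closed embedding. Moreover*
$$E\simeq\mathbb P^2,\qquad\mathcal O_E(1)\simeq\mathcal O_{\mathbb P^2}(1),\qquad I_E=\mathfrak m\mathcal O_X .$$

The next lemma will be used again in §4.

**Lemma 3.2.** *Let $\mathcal F$ be a coherent sheaf with $H^i(\mathcal F(-1))=H^i(\mathcal F(-2))=0$ for $i>0$. Then there is an isomorphism of $R$-modules*
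$$H^0(\mathcal F)\Big/\sum_{j=0}^2s_jH^0(\mathcal F(-1))\ \simeq\ H^2(\mathcal F(-3)).$$

*Proof.* The Koszul complex of $s_0,s_1,s_2$ is exact and locally split, so it stays exact after tensoring with $\mathcal F$. Break it into
$$0\to\mathcal K\to\mathcal F(-1)^{\oplus3}\to\mathcal F\to0,\qquad 0\to\mathcal F(-3)\to\mathcal F(-2)^{\oplus3}\to\mathcal K\to0 .$$
These sequences identify both sides with $H^1(\mathcal K)$. $\square$

**3.3. Proof of Theorem 3.1.** Apply Lemma 3.2 to $\mathcal F=\mathcal O_X(k)$ with $k\ge1$. By Theorem 1.1, the hypothesis holds and the right-hand side is zero. So $H^0(\mathcal O_X(k))$ is generated over $R$ by the monomials of degree $k$ in the $s_j$. Since $\mathcal O_X(k)$ is $g$-very ample for large $k$, the first assertion follows.

The fiber defined by $\mathfrak m\mathcal O_X$ is therefore a closed subscheme of $\mathbb P^2$. It has dimension 2 by Corollary 1.2, so it is all of $\mathbb P^2$. In particular it is reduced and equals $E$. $\square$

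## §4. The conormal sheaf $I_E/I_E^2$

**Notation 4.0.** Put
$$\mathcal C:=I_E/I_E^2,\qquad\Omega:=H^0(\omega_X),\qquad r:=h^0(N_{E/X})=\dim\operatorname{Hom}(\mathcal C,\mathcal O_E).$$
The sheaves $\mathcal O_{\mathbb P^2}(-1)$ and $\mathcal O_{\mathbb P^2}(-2)$ have no cohomology. Hence Theorems 1.1 and 3.1 give
$$H^0(I_E(-1))=\Omega,\qquad H^i(I_E(-1))=H^i(I_E(-2))=0\quad(i>0).\tag{4.0.1}$$
In particular, every element of $\Omega$ defines a homomorphism $\mathcal O_E(1)\to\mathcal C$. Let $\mathcal C'\subset\mathcal C$ be the sum of their images. By construction, $\mathcal C'(-1)$ is globally generated.

The goal of this section is:

**Theorem 4.1.** *Assume that $\operatorname{Sing}X\ne\emptyset$.*

1. *$\operatorname{Sing}X$ is a single point $P$, and $\mathcal C\simeq\mathcal O_E\oplus I_P(2)$, where $I_P\subset\mathcal O_E$ is the ideal of $P$. Hence $N_{E/X}\simeq\mathcal O_{\mathbb P^2}\oplus\mathcal O_{\mathbb P^2}(-2)$.*
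2. *There are $a,b\in\Omega$ and $z\in\mathfrak m$ such that $E=\{a=b=z=0\}$ as schemes.*

The complete intersection hypothesis, beyond the Gorenstein property, enters only in the following lemma.

**Lemma 4.2.** *$\mathcal C$ is globally generated and torsion free, of rank 2, with $c_1(\mathcal C)=2$. It fails to be locally free exactly at $\operatorname{Sing}X$.*

*Proof.* Global generation follows from $I_E=\mathfrak m\mathcal O_X$.

Near a point of $E$, write $X=\{f_1=\dots=f_c=0\}\subset\mathbb C^{c+4}$. Since $E$ is smooth, we may choose coordinates with $E=\{y_1=\dots=y_{c+2}=0\}$. Then
$$\mathcal O_E^{\oplus c}\xrightarrow{\ (\partial f_i/\partial y_j)\ }\mathcal O_E^{\oplus(c+2)}\to\mathcal C\to0$$
is exact. The derivatives of the $f_i$ in the two remaining coordinates vanish on $E$. So the matrix has rank $c$ exactly at the smooth points of $X$. This gives the rank of $\mathcal C$ and the last assertion.

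It also shows that the first map is injective. Thus $\mathcal C$ has projective dimension at most 1, and so has depth at least 1 at every point. Its torsion subsheaf is supported on the finite set $\operatorname{Sing}X$, and is therefore zero.

Finally, on $E-\operatorname{Sing}X$ adjunction gives $\det\mathcal C=\omega_X|_E\otimes\omega_E^{-1}=\mathcal O_E(2)$. $\square$

**Lemma 4.3.** *There are $z_1,\dots,z_r\in\mathfrak m$ such that*
$$\mathfrak m=s_0\Omega+s_1\Omega+s_2\Omega+(z_1,\dots,z_r).$$
*In particular, the classes of $z_1,\dots,z_r$ generate $\mathcal C/\mathcal C'$.*

*Proof.* By (4.0.1), Lemma 3.2 applies to $\mathcal F=I_E$. It gives
$$\mathfrak m\big/(s_0\Omega+s_1\Omega+s_2\Omega)\simeq H^2(I_E(-3)).$$
Since $H^2$ is right exact and $\mathfrak mI_E=I_E^2$, we have
$$H^2(I_E(-3))\otimes_RR/\mathfrak m\simeq H^2(E,\mathcal C(-3))\simeq\operatorname{Hom}(\mathcal C,\mathcal O_E)^\vee .$$
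The last isomorphism is Serre duality on $\mathbb P^2$. This space has dimension $r$, so Nakayama's lemma gives the first assertion. The second follows from $I_E=\mathfrak m\mathcal O_X$. $\square$

**4.4. Proof of Theorem 4.1.**

*Step 1: $r\ge1$.* Suppose that $r=0$. Then $\mathcal C=\mathcal C'$ by Lemma 4.3, so $\mathcal C(-1)$ is generated by $\Omega$. Choose $a,b\in\Omega$ which generate it at a general point. Their determinant is a nonzero section of $\det\mathcal C(-1)\simeq\mathcal O_E$, so it vanishes nowhere. Hence the composite
$$\mathcal O_E^{\oplus2}\xrightarrow{(a,b)}\mathcal C(-1)\hookrightarrow\mathcal C(-1)^{\vee\vee}$$
is an isomorphism. So $\mathcal C\simeq\mathcal O_E(1)^{\oplus2}$. By Lemma 4.2, $X$ is smooth, contrary to the assumption.

*Step 2: the normal bundle.* Take a nonzero homomorphism $\mathcal C\to\mathcal O_E$. Since $\mathcal C$ is globally generated, some global section is sent to a nonzero constant. So the homomorphism is a split surjection. Its kernel is torsion free of rank 1 with $c_1=2$. Thus
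$$\mathcal C=\mathcal O_E\oplus I_\Sigma(2)$$
for a finite subscheme $\Sigma\subset E$, whose support is $\operatorname{Sing}X$ by Lemma 4.2. Dualizing gives $N_{E/X}\simeq\mathcal O_E\oplus\mathcal O_E(-2)$. In particular $r=1$.

*Step 3: the generators.* Put $z:=z_1$. Since $\operatorname{Hom}(\mathcal O_E(1),\mathcal O_E)=0$, we have $\mathcal C'\subset I_\Sigma(2)$. By Lemma 4.3, the sheaf
$$\mathcal C/\mathcal C'=\mathcal O_E\oplus\bigl(I_\Sigma(2)/\mathcal C'\bigr)$$
is generated by the single section $z$. Therefore $\mathcal C'=I_\Sigma(2)$.

It follows that $I_\Sigma(1)$ is globally generated. So the non-empty finite scheme $\Sigma$ is cut out by linear forms, and must be a reduced point $P$. This proves (1).

As $h^0(I_P(1))=2$, two elements $a,b\in\Omega$ suffice to generate $\mathcal C'(-1)$. Then $a,b,z$ generate $I_E$ modulo $I_E^2$. By Nakayama's lemma they generate $I_E$ near $E$, which proves (2). $\square$

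## §5. Existence of the flip: a canonical pencil

Assume from now on that $\operatorname{Sing}X\neq\emptyset$, and let $a,b,z$ be as in Theorem 4.1. The ratio $a/b$ is a meromorphic function on $Y$.

**Theorem 5.1.** *Let $X^+$ be the normalization of the graph of $(a:b):Y\dashrightarrow\mathbb P^1$. Then the projection $g^+:X^+\to Y$ is the flip of $g$.*

**Lemma 5.2.** *After shrinking $Y$, we have $\{a=b=0\}=E$ as sets.*

*Proof.* Otherwise $\{a=b=0\}$ has an irreducible component $T\not\subset E$ which meets $E$. As there are only two equations, $\dim T\ge2$. Since $g$ is an isomorphism outside $E$, the image $g(T)$ is an irreducible analytic set of dimension at least 2 through $Q$. By Theorem 4.1 (2), the function $z$ vanishes on $g(T)$ only at $Q$. This contradicts the principal ideal theorem. $\square$

**5.3. Proof of Theorem 5.1.** Let $\phi:X^+\to\mathbb P^1$ be the second projection, and put $E^+:=(g^+)^{-1}(Q)$.

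*$g^+$ is small.* By Lemma 5.2, $(a:b)$ is holomorphic on $Y-\{Q\}$, so $g^+$ is an isomorphism over this set. Since $X^+\to Y\times\mathbb P^1$ is finite, $\dim E^+\le1$.

*$K_{X^+}$ is $g^+$-ample.* On $X^+-E^+\simeq X-E$, the forms $a,b$ generate the canonical sheaf. So on this set
$$\omega_{X^+}\simeq\phi^*\mathcal O_{\mathbb P^1}(1),$$
with $a,b$ corresponding to the homogeneous coordinates. Both sheaves are reflexive on the normal space $X^+$, so the isomorphism extends over $E^+$. Hence $\omega_{X^+}$ is invertible and generated by $a,b$. It is $g^+$-ample because $X^+\to Y\times\mathbb P^1$ is finite.

*$X^+$ is terminal.* It is smooth outside $E^+$. Let $G$ be a prime divisor lying over $Q$ on a common resolution of $X$ and $X^+$. Write $d(G,\cdot)$ for its discrepancy, and $\operatorname{ord}_G$ for the order of a 4-form along $G$. The forms $a,b$ generate $\omega_{X^+}$, whereas as sections of $\omega_X$ they both vanish on $E$. Therefore
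$$d(G,X^+)=\min(\operatorname{ord}_Ga,\ \operatorname{ord}_Gb)>d(G,X)>0.\qquad\square$$

Theorems 2.1, 3.1, 4.1 and 5.1 together prove the Main Theorem 0.4.

## §6. Equations of $X$ and $X^+$

The sections already chosen present the flip as a $\mathbb C^*$-quotient of a hypersurface. This is the form in which Reid [Re] and Brown [Br] studied 3-fold flips.

**Notation 6.0.** Let $\mathbb C^*$ act on $\mathbb C^6$, with coordinates $(u_0,u_1,u_2,v_0,v_1,t)$, by the weights $(1,1,1,-1,-1,0)$. Put $w_{ij}:=u_iv_j$ and
$$W:=\{u\ne0\}/\mathbb C^*,\qquad W^+:=\{v\ne0\}/\mathbb C^*,\qquad\overline W:=\{(w_{ij},t)\mid\operatorname{rank}(w_{ij})\le1\}.$$
Then $W$ is the total space of $\mathcal O(-1)^{\oplus2}\oplus\mathcal O$ over $\mathbb P^2$, and $W^+$ is that of $\mathcal O(-1)^{\oplus3}\oplus\mathcal O$ over $\mathbb P^1$. Both are resolutions of the toric variety $\overline W$, and are isomorphisms over $\{w\ne0\}$. Their fibers over the origin are the zero sections. For $\pi:W\to\overline W$ we have $R^1\pi_*\mathcal O_W=0$.

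**Theorem 6.1.** *The diagram $X\to Y\leftarrow X^+$ is cut out of $W\to\overline W\leftarrow W^+$ by one equation $f\in\mathcal O_{\overline W,0}$. Its linear part is $w_{00}+w_{11}$, and $f(0,t)$ has finite order $m\ge2$. Moreover:*

1. $(X,P)\simeq\{x_1x_3+x_2x_4+x_5^m=0\}$.
2. *$X^+$ is smooth, $E^+\simeq\mathbb P^1$, and $N_{E^+/X^+}\simeq\mathcal O\oplus\mathcal O(-1)\oplus\mathcal O(-2)$.*

Statements (1) and (2) are due to Kachi [Kac, 7.6 and 8.11].

*Proof.* The map $(s_0,s_1,s_2,a,b,z):X\to W$ sends $E$ isomorphically onto the zero section. By Theorem 4.1 (2), it is a local embedding at every point of $E$. So it embeds $X$ as a divisor in a neighborhood of the zero section.

Both $\omega_X$ and $\omega_W$ restrict to $\mathcal O_E(-1)$, so $\mathcal O_W(X)|_E$ is trivial by adjunction. The exponential sequence and $R^1\pi_*\mathcal O_W=0$ show that $(R^1\pi_*\mathcal O_W^*)_0$ injects into $H^2(E,\mathbb Z)$. Hence $X=\{f=0\}$ for some $f\in\mathcal O_{\overline W,0}$. The same vanishing gives $R=\mathcal O_{\overline W,0}/(f)$, so $f$ also defines $Y$.

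Let $\sum c_{ij}w_{ij}+ct$ be the linear part of $f$. Along $E$ we have $df=\sum c_{ij}u_i\,dv_j+c\,dt$, and this vanishes at exactly one point, namely $P$. So $c=0$ and $(c_{ij})$ has rank 2. After a linear change of the $u_i$, the linear part is $w_{00}+w_{11}$ and $P=(0:0:1)$. Lemma 5.2 gives $f(0,t)\not\equiv0$.

(1) In the chart $u_2=1$ we can write
$$f=(u_0+\alpha_0)v_0+(u_1+\alpha_1)v_1+f(0,t),\qquad\alpha_0,\alpha_1\in(v_0,v_1,t).$$
Take $u_0+\alpha_0,\ u_1+\alpha_1,\ v_0,\ v_1,\ f(0,t)^{1/m}$ as the coordinates $x_1,\dots,x_5$.

(2) Along the zero section of $W^+$ we have $df=v_0\,du_0+v_1\,du_1$, which vanishes nowhere. So, after shrinking, $\{f=0\}\subset W^+$ is a smooth 4-fold. It is closed in $Y\times\mathbb P^1$. By Lemma 5.2, $w\ne0$ on $Y-\{Q\}$, and over this set it is the graph of $(v_0:v_1)=(a:b)$. Hence it is $X^+$, and $E^+$ is the zero section. Finally,
$$N_{E^+/X^+}=\ker\Bigl[\mathcal O(-1)^{\oplus3}\oplus\mathcal O\xrightarrow{(v_0,v_1,0,0)}\mathcal O\Bigr]\simeq\mathcal O(-2)\oplus\mathcal O(-1)\oplus\mathcal O.\qquad\square$$

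**Example 6.2.** The equation $f=w_{00}+w_{11}+t^m$ defines an $m$-fold cyclic cover of Kawamata's flip. In [T2, Example 3.2] such covers are attributed to Kachi and Gross.
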